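\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Fdb}{\mathbb{F}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{Noncommutative Khintchine inequalities on probability spaces of almost linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a semifinite von Neumann algebra. The noncommutative Khintchine
inequality determines, up to a universal constant, the $L^1$-norm of a
Rademacher average $\sum_{i\leq n}\varepsilon_i\otimes x_i$ with coefficients
in $L^1(M)$. The fourth moment method allows one to replace the Rademacher
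functions by an orthonormal system on about $n^2$ points, and it cannot go
further. We construct orthonormal systems on $n\exp(C(\log\log n)^3)$ points
which satisfy the inequality for every $M$, with a universal constant. Thus
$R_n+C_n$ embeds completely isomorphically into $\ell^1_N$, uniformly in $n$,
with $N=n^{1+o(1)}$. This determines the exponent in the matricial form of
Kashin's theorem. A second construction uses $O(n\log^5n)$ points and has
constant $O(\log^3n)$. We also show that the first systems may replace the
Rademacher functions in the noncommutative symmetric spaces $E(M)$ for which
$E$ interpolates between $L^1$ and $L^2$.
\end{abstract}

\maketitle

\noindent{\it Mathematics Subject Classification: Primary 46L52; Secondary
46B07, 46L07, 47L25}

\medskip\section{Introduction}

This paper deals with the size of the probability spaces on which a
noncommutative Khintchine inequality can hold. We let $(M,\tau)$ be a von
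Neumann algebra with a normal semifinite faithful trace, and we refer to
\cite{PX} for the spaces $L^p(M)$. For $x=(x_1,\ldots,x_n)$ in $L^1(M)^n$, put
$$
\norm{x}_{\inf}=\inf\Bigl\{\Bignorm{\Bigl(\sum_i a_i^*a_i\Bigr)^{\frac12}}_1
+\Bignorm{\Bigl(\sum_i b_ib_i^*\Bigr)^{\frac12}}_1\,:\,x_i=a_i+b_i\Bigr\}.
$$
Let $\Omega$ be a finite set with its uniform probability, and let
$\varphi_1,\ldots,\varphi_n$ be real orthonormal functions on $\Omega$. By
concavity of the square root,
\begin{equation}\label{1Easy}
\Edb\Bignorm{\sum_i\varphi_i\,x_i}_1\leq\norm{x}_{\inf}.
\end{equation}
We say that $(\varphi_i)_i$ is a {\it Khintchine system with constant $K$} if
\begin{equation}\label{1K}
\norm{x}_{\inf}\leq K\,\Edb\Bignorm{\sum_i\varphi_i\,x_i}_1
\end{equation}
for every $(M,\tau)$ and every $x\in L^1(M)^n$. For matrix algebras $M$, these
two inequalities mean that the span of the $\varphi_i$ in $\ell^1_N$, where
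$N=\vert\Omega\vert$, is $K$-completely isomorphic to the sum $R_n+C_n$ of the
row and column operator spaces.

The theorem of Lust-Piquard and Pisier \cite{LPP} asserts that the Rademacher
functions $\varepsilon_1,\ldots,\varepsilon_n$ form a Khintchine system with a
universal constant. Le Merdy and Sukochev \cite{LMS} extended this result to
noncommutative symmetric spaces. Their proofs also use lacunary characters and
free generators in place of the $\varepsilon_i$. This leads one to ask how
much of the independence of the $\varepsilon_i$ is needed, and in particular
how small $N$ can be when $K$ is to remain bounded.

\bigskip
For scalar coefficients the answer is classical. By the theorems of Kashin
\cite{Ka} and of Figiel, Lindenstrauss and Milman \cite{FLM}, one may take
$N=O(n)$. Their proofs rest on nets in the space of coefficients, and give no
bound which is uniform over matrix coefficients of all sizes. Nor does the
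scalar inequality imply the matricial one. The double system
$(\varepsilon_i\otimes\varepsilon_j)_{i,j\leq d}$, studied in \cite[Sect.
5]{LMS}, satisfies the scalar inequality. However if $x_{ij}$ are the matrix
units of $M_d$, the average in (\ref{1K}) equals $d$, whereas
$\norm{x}_{\inf}=d^{3/2}$.

For operator coefficients, a fourth moment estimate is sufficient (see
\cite{Ha,HM,P1}). Thus $4$-wise independent signs give $N=O(n^2)$. This is the
limit of the method. Indeed there is a point $\omega$ with
$\sum_i\varphi_i(\omega)^2\geq n$, and the function
$f=\sum_i\varphi_i(\omega)\varphi_i$ satisfies
$\norm{f}_4^4\geq n^2N^{-1}\norm{f}_2^4$. The question whether Kashin's theorem
has a matricial version is one that we know from Pisier's survey \cite{P2}, to
which we refer for the links between Kashin decompositions, Khintchine
inequalities and Grothendieck's theorem. To our knowledge, no bound $N=o(n^2)$
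with bounded $K$ was available.

Our main theorem lowers the exponent from $2$ to $1$, which is optimal since
$N\geq n$. The letter $C$ will denote positive universal constants, whose value
may change from line to line.

\begin{theorem}\label{1Main}
Let $n\geq16$.
\begin{itemize}
\item[(1)] There is a Khintchine system $(\varphi_1,\ldots,\varphi_n)$ with
constant $C$ on a set of cardinality
$$
N\leq n\exp\bigl(C(\log\log n)^3\bigr).
$$
\item[(2)] There is a Khintchine system $(\varphi_1,\ldots,\varphi_n)$ with
constant $C\log^3n$ on a set of cardinality $N\leq Cn\log^5n$.
\end{itemize}
\end{theorem}

The construction in (1) follows the scheme of Indyk \cite{In}, who alternated
incoherent bases and randomness extractors to obtain explicit embeddings of
$\ell^2_n$ into $\ell^1_N$; see also \cite{FHS}. With operator coefficients,
both of his steps have to be replaced. The uncertainty principle fails for the
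row or the column square function taken alone, and we use a two-sided
substitute, modelled on the monogamy estimate of Tomamichel, Fehr, Kaniewski
and Wehner \cite{TFKW}. The extractor must withstand quantum side information.
We use Trevisan's \cite{Tr,RRV}, which has this property by a theorem of De,
Portmann, Vidick and Renner \cite{DPVR}; a connection between such extractors
and operator spaces appears in \cite{BFS}. These arguments only give estimates
in $L^2(\tau)$. The remaining ingredient is a criterion which converts such
estimates into (\ref{1K}) without any moment of order greater than $2$.

\bigskip
Section 2 contains this criterion. Part (1) of the theorem is proved in Section
3, and part (2), which uses Ramanujan graphs, in Section 4. In Section 5 we
extend (1) to symmetric spaces and give an application to ranks of matrix
pencils.

We have not been able to reach $N=O(n)$ with a bounded constant. This problem
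remains open, as does the existence of an orthogonal decomposition of
$\ell^2_{2n}$ into two such systems.

\medskip\section{Preliminaries and a lifting criterion}

For $y=(y_1,\ldots,y_n)\in M^n$ we write
$$
\norm{y}_c=\Bignorm{\sum_iy_i^*y_i}^{\frac12},\qquad
\norm{y}_r=\Bignorm{\sum_iy_iy_i^*}^{\frac12},\qquad
\norm{y}_{\max}=\max\{\norm{y}_c,\norm{y}_r\},
$$
as well as $\norm{y}_2=(\sum_i\norm{y_i}_2^2)^{1/2}$ and
$\norm{y}_\infty=\max_i\norm{y_i}$. A real $N\times n$ matrix $T$ acts from
$M^n$ to $M^N$ in the obvious way. If $T$ is a contraction from $\ell^2_n$ to
$\ell^2_N$, then
\begin{equation}\label{2Contr}
\sum_v(Ty)_v^*(Ty)_v\leq\sum_iy_i^*y_i\qquad\hbox{and}\qquad
\sum_v(Ty)_v(Ty)_v^*\leq\sum_iy_iy_i^*,
\end{equation}
with equalities if $T$ is an isometry. All scalar matrices below are real. The
left and right supports of $a\in M$ are denoted by $s_l(a)$ and $s_r(a)$. They
have the same trace.

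Given an orthonormal system $(\varphi_i)_i$ on $\Omega$, a {\it lifting} of
$y\in M^n$ is a function $G\colon\Omega\to M$ such that
$\Edb(\varphi_iG)=y_i$ for all $i$. The space $(M^n,\norm{\ }_{\max})$ is the
dual of $(L^1(M)^n,\norm{\ }_{\inf})$. Hence (\ref{1K}) holds if and only if
every $y\in M^n$ has a lifting with
\begin{equation}\label{2Lift}
\max_\omega\norm{G(\omega)}\leq K\norm{y}_{\max}.
\end{equation}
It is enough to check this when $\tau(1)<\infty$. Indeed, if $(p_\beta)$ is a
net of projections of finite trace increasing to $1$, any $w^*$-cluster point
of a bounded net of liftings of the tuples $(p_\beta y_ip_\beta)_i$ is a
lifting of $y$. {\it We therefore assume that $\tau(1)<\infty$ until the end of
Section 4.} Note also that any subfamily of a Khintchine system is a Khintchine
system with the same constant.

\bigskip
Let $I\subset[0,1]$ be an interval. We say that $y\in M^n$ is {\it of type $I$}
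if $\vert y_i\vert=\vert y_i\vert\chi_I(\vert y_i\vert)$ for all $i$. An
isometry $J\colon\ell^2_n\to\ell^2_N$ will be called {\it
$(\Lambda,\delta)$-flattening on $I$} if, for every $(M,\tau)$ and every
$y\in M^n$ of type $I$ with $\norm{y}_{\max}\leq1$, there exists $F\in M^N$
such that
$$
\norm{F}_\infty\leq\Lambda N^{-\frac12}\qquad\hbox{and}\qquad
\norm{Jy-F}_2\leq\delta\norm{y}_2.
$$

The next result is proved by truncation and iteration, as in \cite{HM}. The
difference is that the error is only known to be small in $L^2(\tau)$, whereas
the iteration requires it to be small for $\norm{\ }_{\max}$.

\begin{proposition}\label{2Criterion}
Let $I_1,\ldots,I_k$ be a partition of $[0,1]$ into intervals and let
$\Lambda\geq1$. For each $j\leq k$, let $J_j\colon\ell^2_n\to\ell^2_N$ be an
isometry which is $(\Lambda,\frac1{6k})$-flattening on $I_j$. Then the
functions
$$
\varphi_i(j,v)=\sqrt N\,(J_j)_{vi},\qquad
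(j,v)\in\{1,\ldots,k\}\times\{1,\ldots,N\},
$$
form a Khintchine system with constant $8\Lambda k^{3/2}\rho^{1/2}$, where
$\rho=\lceil\log_2(576\,k^3\Lambda^2)\rceil$.
\end{proposition}

\begin{proof}
The $\varphi_i$ are orthonormal since the $J_j$ are isometries. Put
$\delta=\frac1{6k}$ and $\lambda=\Lambda N^{-1/2}$, and fix $y\in M^n$ with
$\norm{y}_{\max}\leq1$. For $F=(F^1,\ldots,F^k)\in(M^N)^k$, write
$$
R(F)=y-\sum_jJ_j^*F^j\in M^n.
$$
Let $\mathcal C$ be the set of all $F$ such that
$\norm{F}_\infty\leq2\lambda\sqrt\rho$ and
$\norm{R(F)}_c\leq\sqrt k\,\norm{y}_c$. It is convex and $w^*$-compact.

\smallskip
{\it Step 1. For any positive invertible $\alpha\in M$ with $\tau(\alpha)=1$,
there exists $F\in\mathcal C$ such that}
\begin{equation}\label{2Weight}
\sum_i\norm{\alpha^{\frac12}R(F)_i}_2^2\leq9k\delta^2.
\end{equation}

For $l\in\mathbb Z$ let $e_l=\chi_{[2^l,2^{l+1})}(\alpha)$. Only finitely many
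$e_l$ are non zero, and
\begin{equation}\label{2Alpha}
\alpha\leq\sum_l2^{l+1}e_l,\qquad\sum_l2^l\tau(e_l)\leq1.
\end{equation}
Define
$$
y_i^{l,j}=e_l\,\chi_{I_j}\bigl(\vert(e_ly_i)^*\vert\bigr)\,y_i,\qquad
y^j=\sum_ly^{l,j},\qquad Z^j=J_jy^j.
$$
For fixed $i$, the projections multiplying $y_i$ in this formula form a
partition of unity. Therefore $y=\sum_jy^j=\sum_jJ_j^*Z^j$, and
\begin{equation}\label{2Sums}
\sum_{j,v}Z_v^{j*}Z_v^j=\sum_iy_i^*y_i,\qquad
\sum_j\norm{y^{l,j}}_2^2=\sum_i\norm{e_ly_i}_2^2\leq\tau(e_l).
\end{equation}
Moreover $y^{l,j}$ is of type $I_j$, $\norm{y^{l,j}}_{\max}\leq1$, and
$e_lZ^j=J_jy^{l,j}$.

Fix $j$ and write $Z=Z^j$. Consider the projections
$$
g_{v,l}=e_l\,\chi_{[0,2\lambda]}\bigl(\vert(e_lZ_v)^*\vert\bigr).
$$
If $a\in M$ and $\norm{a}\leq\lambda$, then
\begin{align*}
\norm{(e_l-g_{v,l})Z_v}_2
&\leq\norm{e_lZ_v-a}_2+\lambda\,\tau(e_l-g_{v,l})^{\frac12}\\
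&\leq\norm{e_lZ_v-a}_2+\tfrac12\norm{(e_l-g_{v,l})Z_v}_2.
\end{align*}
The flattening assumption therefore gives
\begin{equation}\label{2Tail}
\sum_v\norm{(e_l-g_{v,l})Z_v}_2^2\leq4\delta^2\norm{y^{l,j}}_2^2.
\end{equation}

Each $g_{v,l}Z_v$ has norm at most $2\lambda$, but their sum over $l$ may be
large. We remedy this by making their right supports disjoint, at the expense
of the smaller values of $\alpha$. Put
$$
q_{v,l}=\bigvee_{a\geq1}s_r(e_{l+a\rho}Z_v),\qquad
h_{v,l}=g_{v,l}-s_l(g_{v,l}Z_vq_{v,l}),\qquad h_v=\sum_lh_{v,l}.
$$
Then $h_{v,l}$ is a subprojection of $g_{v,l}$, $h_{v,l}Z_vq_{v,l}=0$, and
\begin{equation}\label{2Rank}
\tau(g_{v,l}-h_{v,l})\leq\tau(q_{v,l})\leq\sum_{a\geq1}\tau(e_{l+a\rho}).
\end{equation}
When $l$ runs over a residue class modulo $\rho$, the operators $h_{v,l}Z_v$
have mutually orthogonal left supports and mutually orthogonal right supports.
Their sum thus has norm at most $2\lambda$. The $\rho$ sums obtained in this
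way have orthogonal left supports, so $F_v^j=h_vZ_v$ satisfies
$\norm{F_v^j}\leq2\lambda\sqrt\rho$.

By (\ref{2Tail}) and (\ref{2Rank}),
$$
\sum_v\norm{e_l(Z_v^j-F_v^j)}_2^2\leq4\delta^2\norm{y^{l,j}}_2^2
+4\Lambda^2\sum_{a\geq1}\tau(e_{l+a\rho}).
$$
Multiply by $2^{l+1}$ and sum over $l$ and $j$. Using (\ref{2Alpha}),
(\ref{2Sums}) and the choice of $\rho$, we obtain
\begin{equation}\label{2Error}
\sum_{j,v}\norm{\alpha^{\frac12}(Z_v^j-F_v^j)}_2^2
\leq8\delta^2+16k\Lambda^22^{-\rho}\leq9\delta^2.
\end{equation}
Now $R(F)=\sum_jJ_j^*(Z^j-F^j)$, so (\ref{2Weight}) follows from
(\ref{2Error}) and the Cauchy-Schwarz inequality. Finally, each $Z_v^j-F_v^j$
is obtained by multiplying $Z_v^j$ on the left by a projection. Hence
(\ref{2Contr}) and (\ref{2Sums}) yield
$$
\sum_iR(F)_i^*R(F)_i\leq k\sum_{j,v}Z_v^{j*}Z_v^j=k\sum_iy_i^*y_i,
$$
and $F\in\mathcal C$.

\smallskip
{\it Step 2.} The left hand side of (\ref{2Weight}) is affine in $\alpha$, and
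it is convex and $w^*$-lower semicontinuous in $F$. By the minimax theorem
\cite{Fan}, a single $F\in\mathcal C$ satisfies (\ref{2Weight}) for all
$\alpha$. Since $9k\delta^2=\frac1{4k}$, this means that
\begin{equation}\label{2Row}
\norm{F}_\infty\leq2\lambda\sqrt\rho,\qquad
\norm{R(F)}_r\leq\frac1{2\sqrt k},\qquad
\norm{R(F)}_c\leq\sqrt k\,\norm{y}_c.
\end{equation}
The $J_j$ being real, the same statement holds with rows and columns
exchanged. Apply this second version to $k^{-1/2}R(F)$ in place of $y$. We get
$F'$ with $\norm{F'}_\infty\leq2\lambda\sqrt{\rho k}$ such that
$$
\norm{R(F+F')}_c\leq\tfrac12\qquad\hbox{and}\qquad
\norm{R(F+F')}_r\leq\sqrt k\,\norm{R(F)}_r\leq\tfrac12.
$$
Thus $\norm{F+F'}_\infty\leq4\lambda\sqrt{\rho k}$ and
$\norm{R(F+F')}_{\max}\leq\frac12$. Iterating, we find $F''$ with $R(F'')=0$
and $\norm{F''}_\infty\leq8\lambda\sqrt{\rho k}$. The function
$G(j,v)=k\sqrt N\,(F'')_v^j$ is a lifting of $y$ with the required bound.
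\end{proof}

\medskip\section{Proof of the main result}

In this section we prove part (1) of Theorem \ref{1Main}. We will construct a
single isometry which is flattening on the whole of $[0,1]$, by repeatedly
cutting the space into smaller blocks which all receive the same share of the
two square functions.

We index the coordinates of $\ell^2_n$, $n=2^\ell$, by $\Fdb_2^\ell$. In
Lemmas \ref{3Uncertainty}--\ref{3Balance} and Proposition \ref{3Step} we assume
that $\ell\geq\ell_0$, where $\ell_0\geq768$ is a sufficiently large universal
constant, and we set
$$
m=\lfloor\ell/16\rfloor,\qquad\theta=2^{-\ell/4},\qquad L=\ell^2.
$$

The first lemma is our uncertainty principle. The estimate of
$\norm{\Pi_s\Pi_{s'}}$ in its proof is a version for lists of the one in
\cite{TFKW}. It uses the left and the right supports together.

\begin{lemma}\label{3Uncertainty}
There are orthogonal $n\times n$ matrices $U_1,\ldots,U_L$ with the following
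property. For any $y\in M^n$ with $\norm{y}_{\max}\leq1$, there exist
$u^1,\ldots,u^L\in M^n$ such that
$$
\norm{u^s}_{\max}\leq1,\qquad\norm{u^s}_\infty^2\leq\theta,\qquad
\norm{u^s}_2\leq\norm{y}_2,
$$
and
$$
\frac1L\sum_{s=1}^L\norm{U_sy-u^s}_2^2\leq\frac2{\ell^2}\,\norm{y}_2^2.
$$
\end{lemma}

\begin{proof}
Let $U_s=HD_s$, where $H$ is the orthogonal Walsh matrix and the $D_s$ are
independent diagonal matrices of random signs. If $s\neq s'$, each entry of
$U_sU_{s'}^*$ is an average of $n$ independent signs. By Hoeffding's inequality
we may choose the $D_s$ so that all these entries have modulus at most
$\mu=2^{-\ell/3}$.

Let $z^s=U_sy$, so that $\norm{z^s}_{\max}\leq1$. Let $p_{s,i}$ and $q_{s,i}$
be the spectral projections of $z_i^sz_i^{s*}$ and $z_i^{s*}z_i^s$ for the
interval $(\theta,\infty)$. Then
\begin{equation}\label{3Lists}
\sum_ip_{s,i}\leq\theta^{-1}\qquad\hbox{and}\qquad
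\sum_iq_{s,i}\leq\theta^{-1}.
\end{equation}
The tuples $u_i^s=z_i^s(1-q_{s,i})=(1-p_{s,i})z_i^s$ have the first three
properties.

Let $\Pi_s$ be the orthogonal projection of $L^2(M)^n$ onto the space of all
$\xi$ such that $(U_s\xi)_i=p_{s,i}(U_s\xi)_iq_{s,i}$ for every $i$. Then
$\norm{U_sy-u^s}_2=\norm{\Pi_sy}_2$. Take $s\neq s'$ and unit vectors $\xi$,
$\xi'$ in the ranges of $\Pi_s$, $\Pi_{s'}$. Put $\zeta=U_s\xi$ and
$\zeta'=U_{s'}\xi'$. Since $\zeta_i=p_{s,i}\zeta_i$ and
$\zeta'_j=\zeta'_jq_{s',j}$, we have
$$
\langle\zeta_i,\zeta'_j\rangle=\langle\zeta_iq_{s',j},p_{s,i}\zeta'_j\rangle.
$$
Consequently, by (\ref{3Lists}),
$$
\vert\langle\xi,\xi'\rangle\vert
\leq\mu\sum_{i,j}\vert\langle\zeta_i,\zeta'_j\rangle\vert
\leq\mu\Bigl(\sum_{i,j}\norm{\zeta_iq_{s',j}}_2^2\Bigr)^{\frac12}
\Bigl(\sum_{i,j}\norm{p_{s,i}\zeta'_j}_2^2\Bigr)^{\frac12}
\leq\frac\mu\theta.
$$
Thus $\norm{\Pi_s\Pi_{s'}}\leq2^{-\ell/12}$. The norm of $\sum_s\Pi_s$ equals
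that of the operator matrix $[\Pi_s\Pi_{s'}]_{s,s'}$, so it is at most
$1+L2^{-\ell/12}\leq2$. This gives the last assertion.
\end{proof}

The next lemma is, for our choice of parameters, the theorem of \cite{DPVR} on
Trevisan's extractor. Since we need it in an arbitrary finite von Neumann
algebra, we include a proof. The sets $S_a$ are the weak designs of \cite{RRV},
and the estimate for a single bit is in the spirit of \cite{KT}.

\begin{lemma}\label{3Extractor}
There is a family of linear maps
$h_\sigma\colon\Fdb_2^\ell\to\Fdb_2^m$, $\sigma\in\Sigma$, with
$\vert\Sigma\vert\leq\exp(C\log^2\ell)$, which has the following property. Let
$0\leq w_i\leq\theta$ be elements of $M$, for $i\in\Fdb_2^\ell$, and write
$$
W=\sum_iw_i,\qquad W_{\sigma,b}=\sum_{h_\sigma(i)=b}w_i.
$$
Then, $\Edb_\sigma$ denoting the average over $\Sigma$,
$$
\Edb_\sigma\sum_{b\in\Fdb_2^m}\norm{W_{\sigma,b}-2^{-m}W}_1
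\leq m\,\tau(W)^{\frac12}
\bigl(\ell^{-8}\tau(W)+4^m\theta\,\tau(1)\bigr)^{\frac12}.
$$
\end{lemma}

\begin{proof}
Let $t=\lceil18\log_2\ell\rceil$. A random choice and Hoeffding's inequality
provide vectors $c_u\in\Fdb_2^\ell$, $u\in\{0,1\}^t$, such that
\begin{equation}\label{3Bias}
\bigl\vert\Edb_u(-1)^{\langle i,c_u\rangle}\bigr\vert\leq\ell^{-8},\qquad
i\neq0.
\end{equation}
Let $\Gamma=\{1,\ldots,t\}\times\{1,\ldots,2t\}$, and consider subsets of
$\Gamma$ which are graphs of maps from the first factor to the second. If $S'$
is such a graph and $S$ is a uniformly random one, then
$\Edb\,2^{\vert S\cap S'\vert}=(1+\frac1{2t})^t\leq2$. Hence we can choose
graphs $S_1,\ldots,S_m$ successively so that
\begin{equation}\label{3Design}
\sum_{a'<a}2^{\vert S_a\cap S_{a'}\vert}\leq2m,\qquad1\leq a\leq m.
\end{equation}
Let $\Sigma=\{0,1\}^\Gamma$, which has $2^{2t^2}$ elements. We regard the
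restriction $\sigma\vert S_a$ as an element of $\{0,1\}^t$ and define
$$
h_\sigma(i)=\bigl(\langle i,c_{\sigma\vert S_a}\rangle\bigr)_{1\leq a\leq m}.
$$

For $0\leq a\leq m$ and $b\in\Fdb_2^a$, let $X_{\sigma,b}$ be the set of all
$i$ such that the first $a$ coordinates of $h_\sigma(i)$ are given by $b$. If
$b'\in\Fdb_2^{a-1}$ and $b$ is one of its two extensions, then
$$
\sum_{i\in X_{\sigma,b}}w_i-\frac12\sum_{i\in X_{\sigma,b'}}w_i
=\pm\frac12\sum_{i\in X_{\sigma,b'}}
(-1)^{\langle i,c_{\sigma\vert S_a}\rangle}w_i.
$$
Telescoping over $a$, we see that it suffices to prove, for each $a$, that
\begin{equation}\label{3Bit}
\Edb_\sigma\sum_{b'\in\Fdb_2^{a-1}}\Bignorm{\sum_{i\in X_{\sigma,b'}}
(-1)^{\langle i,c_{\sigma\vert S_a}\rangle}w_i}_1
\leq\tau(W)^{\frac12}\bigl(\ell^{-8}\tau(W)+4^m\theta\,\tau(1)\bigr)^{\frac12}.
\end{equation}

Fix the coordinates of $\sigma$ outside $S_a$ and put $u=\sigma\vert S_a$. For
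$a'<a$, the function $u\mapsto\langle i,c_{\sigma\vert S_{a'}}\rangle$ depends
only on the coordinates of $u$ which lie in $S_a\cap S_{a'}$. Declare two
indices $i$ equivalent if these $a-1$ functions are the same for both. By
(\ref{3Design}) there are at most $2^{2m}$ equivalence classes. They do not
depend on $u$, and for every $u$ each set $X_{\sigma,b'}$ is a union of
classes. The sum over $b'$ in (\ref{3Bit}) is therefore at most
$\sum_A\norm{Z_A(u)}_1$, where $A$ runs over the classes and
$$
Z_A(u)=\sum_{i\in A}(-1)^{\langle i,c_u\rangle}w_i.
$$

Let $W_A=\sum_{i\in A}w_i$. For $\gamma>0$, put $V=W_A+\gamma1$ and
$\widetilde w_i=V^{-1/4}w_iV^{-1/4}$. By H\"older's inequality,
$$
\norm{Z_A(u)}_1\leq\tau(V)^{\frac12}\,\norm{V^{-\frac14}Z_A(u)V^{-\frac14}}_2.
$$
The numbers $\tau(\widetilde w_i\widetilde w_{i'})$ are nonnegative, so
(\ref{3Bias}) gives
$$
\Edb_u\norm{V^{-\frac14}Z_A(u)V^{-\frac14}}_2^2
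\leq\ell^{-8}\Bignorm{\sum_{i\in A}\widetilde w_i}_2^2
+\sum_{i\in A}\tau(\widetilde w_i^2).
$$
Here $\sum_{i\in A}\widetilde w_i\leq V^{1/2}$, and
$$
\tau(\widetilde w_i^2)=\tau(V^{-\frac12}w_iV^{-\frac12}\,w_i)
\leq\theta\,\tau(w_iV^{-1}).
$$
The right hand side of the previous estimate is thus at most
$\ell^{-8}\tau(V)+\theta\tau(1)$. Letting $\gamma\to0$, we get
$$
\Edb_u\norm{Z_A(u)}_1\leq\tau(W_A)^{\frac12}
\bigl(\ell^{-8}\tau(W_A)+\theta\,\tau(1)\bigr)^{\frac12}.
$$
Summing over $A$ with the Cauchy-Schwarz inequality yields (\ref{3Bit}).
\end{proof}

We now remove the term $\tau(1)$, at the price of keeping only an upper bound
for the $W_{\sigma,b}$.

\begin{lemma}\label{3Balance}
In the situation of Lemma \ref{3Extractor}, assume that $W\leq1$. Let
$\beta=(1+\frac1\ell)2^{-m}$ and
$f_{\sigma,b}=\chi_{[0,\beta]}(W_{\sigma,b})$. Then
$$
\Edb_\sigma\sum_b\tau\bigl((1-f_{\sigma,b})W_{\sigma,b}\bigr)
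\leq\frac2{\ell^2}\,\tau(W).
$$
\end{lemma}

\begin{proof}
Put $\eta=\frac1{4\ell}$, $\kappa=\eta^22^{-m}$ and
$e=\chi_{(\kappa,1]}(W)$. Then $\tau(e)\leq\tau(W)/\kappa$. Apply Lemma
\ref{3Extractor} to the elements $ew_ie$ of $eMe$, and write
$\Delta_{\sigma,b}=eW_{\sigma,b}e-2^{-m}eWe$. Since
$4^m\theta/\kappa\leq16\ell^22^{-\ell/16}\leq\ell^{-8}$, we obtain
\begin{equation}\label{3Delta}
\Edb_\sigma\sum_b\norm{\Delta_{\sigma,b}}_1
\leq\sqrt2\,m\,\ell^{-4}\,\tau(W)\leq\frac{\tau(W)}{8\ell^3}.
\end{equation}
Any $a\geq0$ satisfies $a\leq(1+\eta)eae+(1+\eta^{-1})e^\perp ae^\perp$.
Moreover $eWe\leq1$ and $e^\perp W_{\sigma,b}e^\perp\leq\kappa$. Hence
$$
W_{\sigma,b}\leq(1+3\eta)2^{-m}+2\vert\Delta_{\sigma,b}\vert.
$$
Let $g=1-f_{\sigma,b}$. We have $\beta=(1+4\eta)2^{-m}$ and
$\beta\tau(g)\leq\tau(gW_{\sigma,b})$, so that
$$
\tau(gW_{\sigma,b})\leq\frac{1+3\eta}{1+4\eta}\,\tau(gW_{\sigma,b})
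+2\norm{\Delta_{\sigma,b}}_1.
$$
It follows that $\tau(gW_{\sigma,b})\leq16\ell\norm{\Delta_{\sigma,b}}_1$, and
(\ref{3Delta}) gives the result.
\end{proof}

Combining these lemmas, we obtain the step to be iterated.

\begin{proposition}\label{3Step}
Let $n'=2^{\ell-m}$. There exist an integer $P\leq2^m\exp(C\log^2\ell)$ and an
isometry $T\colon\ell^2_n\to\bigoplus_{\omega=1}^P\ell^2_{n'}$ with the
following property. For any $y\in M^n$ with $\norm{y}_{\max}\leq1$, there
exists $z=(z^\omega)_\omega\in(M^{n'})^P$ such that
$$
\norm{z^\omega}_{\max}^2\leq\frac{1+\ell^{-1}}{P}\ \hbox{ for all }\omega,
\qquad\norm{z}_2\leq\norm{y}_2,\qquad
\norm{Ty-z}_2\leq\frac4\ell\,\norm{y}_2.
$$
\end{proposition}

\begin{proof}
For each $\sigma\in\Sigma$, choose a subspace $V_\sigma$ of $\ker h_\sigma$ of
dimension $\ell-m$. Let $\omega$ run over the triples $(s,\sigma,B)$, where
$s\leq L$, $\sigma\in\Sigma$, and $B$ is a coset of $V_\sigma$. There are
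$P=L\vert\Sigma\vert2^m$ of them. The formula
$$
(Ty)^\omega=(L\vert\Sigma\vert)^{-\frac12}\bigl((U_sy)_i\bigr)_{i\in B}
$$
defines an isometry.

Given $y$, let $u^s$ be as in Lemma \ref{3Uncertainty}. Let $f^s_{\sigma,b}$
and $e^s_{\sigma,b}$ be the projections given by Lemma \ref{3Balance} for the
families $w_i=u_i^{s*}u_i^s$ and $w_i=u_i^su_i^{s*}$ respectively. The map
$h_\sigma$ takes a constant value $b$ on $B$, and we set
$$
z^\omega=(L\vert\Sigma\vert)^{-\frac12}
\bigl(e^s_{\sigma,b}\,u_i^s\,f^s_{\sigma,b}\bigr)_{i\in B}.
$$
Then $\norm{z^\omega}_{\max}^2\leq\beta/(L\vert\Sigma\vert)=(1+\ell^{-1})/P$
and $\norm{z}_2\leq\norm{y}_2$. For any $u\in M$ and any projections $e,f$,
$$
\norm{u-euf}_2^2\leq\tau\bigl((1-e)uu^*\bigr)+\tau\bigl((1-f)u^*u\bigr).
$$
Hence Lemmas \ref{3Uncertainty} and \ref{3Balance} give
$\norm{Ty-z}_2\leq(\sqrt2+2)\ell^{-1}\norm{y}_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1Main} (1)]
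We define by induction on $\ell$ an isometry
$J_\ell\colon\ell^2_{2^\ell}\to\ell^2_{N_\ell}$ which is
$(\Lambda_\ell,\delta_\ell)$-flattening on $[0,1]$. For $\ell<\ell_0$ we take
the identity, with $\Lambda_\ell=2^{\ell_0/2}$ and $\delta_\ell=0$. For
$\ell\geq\ell_0$, let $\ell'=\ell-\lfloor\ell/16\rfloor$ and
$$
J_\ell=(J_{\ell'}\oplus\cdots\oplus J_{\ell'})\,T,\qquad N_\ell=PN_{\ell'},
$$
with $T$ and $P$ as in Proposition \ref{3Step}.

Let $y$ and $z$ be as in that proposition. By homogeneity and the induction
hypothesis, there exist $F^\omega\in M^{N_{\ell'}}$ such that
$$
\norm{F^\omega}_\infty\leq(1+\ell^{-1})^{\frac12}\Lambda_{\ell'}
N_\ell^{-\frac12},\qquad
\norm{J_{\ell'}z^\omega-F^\omega}_2\leq\delta_{\ell'}\norm{z^\omega}_2.
$$
Thus we may take
$$
\Lambda_\ell=(1+\ell^{-1})^{\frac12}\Lambda_{\ell'}\qquad\hbox{and}\qquad
\delta_\ell=\delta_{\ell'}+\frac4\ell.
$$
We have $\ell'\leq\frac{31}{32}\ell$. The recursion therefore has
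$O(\log\ell)$ steps, and the sum of the numbers $1/\ell$ which occur in it is
at most $32/\ell_0$. It follows that $\Lambda_\ell\leq C$ and
$\delta_\ell\leq128/\ell_0\leq\frac16$. Each step multiplies the ratio
$N_\ell/2^\ell$ by at most $\exp(C\log^2\ell)$, whence
$$
N_\ell\leq2^\ell\exp(C\log^3\ell).
$$
Proposition \ref{2Criterion}, with $k=1$, now proves the result for $n=2^\ell$.
For other values of $n$, take a subfamily.
\end{proof}

\medskip\section{Ramanujan graphs}

We turn to part (2) of Theorem \ref{1Main}. Here each dyadic range of singular
values is flattened by its own matrix, built from a graph of the appropriate
degree. Expanders were used for the scalar problem, in a different way, in
\cite{GLR}.

We need the following theorem of Marcus, Spielman and Srivastava \cite{MSS}. If
a bipartite graph is $(D,d)$-biregular, its edges can be signed so that the
signed incidence matrix has norm at most $\sqrt{D-1}+\sqrt{d-1}$. As they
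observe, successive $2$-lifts of the complete bipartite graph then produce
biregular Ramanujan graphs. Consequently, if $D,d\geq3$ and $n/d$ is a power of
$2$, there is a $0$-$1$ matrix $A$ with $n$ columns and $nD/d$ rows, having $D$
ones in each column and $d$ ones in each row, such that
\begin{equation}\label{4Ram}
A^*A\leq\frac{Dd}n\,\mathbb J+\bigl(\sqrt D+\sqrt d\bigr)^2I,
\end{equation}
where $\mathbb J$ is the matrix with all entries equal to $1$. Furthermore
there is a matrix $S$, obtained by changing the signs of some entries of $A$,
with $\norm{S}\leq\sqrt D+\sqrt d$.

\begin{lemma}\label{4Level}
Let $n=2^\ell$, let $\eta\leq\frac1{16}$ be a power of $2$, and suppose that
$4/\eta\leq2^j\leq n$. Put $t^2=2^j/n$ and $N=n(1+\eta^{-2})$. There is an
isometry $J\colon\ell^2_n\to\ell^2_N$ which is
$\bigl(\sqrt{2/\eta},\sqrt{102\eta}\,\bigr)$-flattening on $(t/\sqrt2,t]$.
\end{lemma}

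\begin{proof}
Take $A$ and $S$ as above with $d=\eta2^j$ and $D=d/\eta^2$. The matrix
$J'=S/((1+\eta)\sqrt D)$ is a contraction with $n\eta^{-2}$ rows. We complete
it to an isometry by setting
$$
Jy=\bigl(J'y,\,(I-J'^*J')^{\frac12}y\bigr).
$$

Let $y$ be of type $(t/\sqrt2,t]$ with $\norm{y}_{\max}\leq1$, and put
$p_i=s_l(y_i)$, $q_i=s_r(y_i)$. Then $\sum_ip_i$ and $\sum_iq_i$ are at most
$2t^{-2}$, and
$$
\Theta:=\sum_i\tau(p_i)=\sum_i\tau(q_i)\leq2t^{-2}\norm{y}_2^2.
$$
For a row $v$, let $B_v=\{i:A_{vi}=1\}$ and define
$$
a_v=\sum_{\substack{i,i'\in B_v\\ i\neq i'}}\tau(p_ip_{i'}),\qquad
b_v=\sum_{\substack{i,i'\in B_v\\ i\neq i'}}\tau(q_iq_{i'}).
$$
The matrix $[\tau(p_ip_{i'})]$ is positive and the diagonal entries of $A^*A$
are equal to $D$. Hence (\ref{4Ram}) implies
$$
\sum_va_v\leq\frac{Dd}n\,\Bignorm{\sum_ip_i}_2^2
+\bigl(2\sqrt{Dd}+d\bigr)\Theta\leq5\eta D\,\Theta.
$$
The same holds for the $b_v$, so that
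\begin{equation}\label{4Coll}
t^2\sum_va_v\leq10\eta D\norm{y}_2^2,\qquad
t^2\sum_vb_v\leq10\eta D\norm{y}_2^2.
\end{equation}

We first check that the second component of $Jy$ is small. Since
$$
\vert\tau(y_i^*y_{i'})\vert\leq t^2\norm{p_ip_{i'}}_2\norm{q_{i'}q_i}_2,
$$
we have
$$
\norm{Sy}_2^2\geq D\norm{y}_2^2-t^2\sum_v\sqrt{a_vb_v}
\geq(1-10\eta)D\norm{y}_2^2.
$$
Therefore
\begin{equation}\label{4Second}
\norm{(I-J'^*J')^{\frac12}y}_2^2=\norm{y}_2^2-\norm{J'y}_2^2
\leq12\eta\norm{y}_2^2.
\end{equation}

Next fix $v$ and write $(Sy)_v=P^*YQ$. Here $P=(p_i)_{i\in B_v}$ and
$Q=(q_i)_{i\in B_v}$ are columns, and $Y$ is the diagonal matrix with entries
$S_{vi}y_i$, so that $\norm{Y}\leq t$. The matrix $PP^*=[p_ip_{i'}]$ is at
$L^2$-distance $\sqrt{a_v}$ from its diagonal, which is a projection. Hence
$\norm{(PP^*-1)_+}_2^2\leq a_v$. Truncating the singular values of $P$ at $1$,
we get $P=P_0+P_1$ with
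$$
\norm{P_0}\leq1,\qquad\norm{P_1}_2^2\leq a_v,\qquad\norm{P_1}_4^4\leq a_v,
$$
because both $(s-1)_+$ and $(s-1)_+^2$ are at most $(s^2-1)_+$ for $s\geq0$.
Decompose $Q=Q_0+Q_1$ likewise, and put $G_v=P_0^*YQ_0$. Then
$\norm{G_v}\leq t$ and
$$
\norm{(Sy)_v-G_v}_2\leq t\bigl(\sqrt{a_v}+\sqrt{b_v}+(a_vb_v)^{\frac14}\bigr)
\leq\tfrac32\,t\bigl(\sqrt{a_v}+\sqrt{b_v}\bigr).
$$
By (\ref{4Coll}), $\norm{Sy-G}_2^2\leq90\eta D\norm{y}_2^2$.

Let $F=\bigl(G/((1+\eta)\sqrt D),\,0\bigr)\in M^N$. Together with
(\ref{4Second}), the last estimate gives
$\norm{Jy-F}_2^2\leq102\eta\norm{y}_2^2$. Finally,
$N\norm{F}_\infty^2\leq Nt^2/D\leq2/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1Main} (2)]
We may assume that $n=2^\ell$ with $\ell$ large. Let $\eta$ be the largest
power of $2$ not exceeding $(61\ell)^{-2}$, and let $N=n(1+\eta^{-2})$. Put
$t_j^2=2^j/n$ and define $j_0$ by $2^{j_0}=2/\eta$. The intervals $[0,t_{j_0}]$
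and $(t_{j-1},t_j]$, for $j_0<j\leq\ell$, form a partition of $[0,1]$ into
$k\leq\ell$ intervals.

On the first interval, the isometry $y\mapsto(n/N)^{1/2}(y,\ldots,y)$ is
$(\sqrt{2/\eta},0)$-flattening. On the others we use Lemma \ref{4Level}, noting
that $\sqrt{102\eta}\leq\frac1{6k}$. Proposition \ref{2Criterion} provides a
Khintchine system on $kN\leq Cn\ell^5$ points, with constant at most
$C\ell^{5/2}(\log\ell)^{1/2}\leq C\ell^3$.
\end{proof}

\medskip\section{Symmetric spaces and matrix pencils}

We now let $(M,\tau)$ be semifinite again, and return to the setting of
\cite{LMS}. Let $E$ be a symmetric function space on $(0,\infty)$ which is
separable or is the dual of a separable one. We write
$\norm{\sum_i\varphi_i\otimes x_i}_E$ for the norm in
$E(L^\infty(\Omega)\overline\otimes M)$, and $\norm{x}_{\inf,E}$ for the norm
obtained by replacing $L^1(M)$ by $E(M)$ in the definition of
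$\norm{x}_{\inf}$. To pass from $L^1$ to $E$, we need liftings which are
controlled in two norms at once.

\begin{lemma}\label{5Two}
Let $(\varphi_i)_i$ be a Khintchine system with constant $K$. Every
$y\in(M\cap L^2(M))^n$ has a lifting $G$ such that
$$
\max_\omega\norm{G(\omega)}\leq4K\norm{y}_{\max}\qquad\hbox{and}\qquad
\bigl(\Edb\norm{G}_2^2\bigr)^{\frac12}\leq4K\norm{y}_2.
$$
\end{lemma}

\begin{proof}
Assume that $\norm{y}_{\max}=1$. For $j\geq0$, let $e_j$ and $f_j$ be the
spectral projections of $\sum_iy_iy_i^*$ and $\sum_iy_i^*y_i$ for the interval
$(4^{-j-1},4^{-j}]$. With the obvious notation for sums of these projections,
$$
y=\sum_{j\geq0}e_j\,y\,f_{\geq j}+\sum_{j\geq0}e_{>j}\,y\,f_j,
$$
and the $j$-th term of each series has $\norm{\ }_{\max}$-norm at most
$2^{-j}$. By (\ref{2Lift}), the $j$-th term of the first series has a lifting
$G_j$ bounded by $K2^{-j}$. We may replace $G_j$ by $e_jG_j$. The $G_j$ are
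then orthogonal in $L^2$, and
$$
\Edb\Bignorm{\sum_jG_j}_2^2\leq K^2\sum_j4^{-j}\tau(e_j)\leq4K^2\norm{y}_2^2.
$$
Moreover $\sum_jG_j$ is bounded by $2K$. The second series is treated in the
same way, multiplying by $f_j$ on the right.
\end{proof}

\begin{corollary}\label{5Sym}
Assume that $E$ is an interpolation space between $L^1$ and $L^2$, and let
$(\varphi_i)_i$ be the system of Theorem \ref{1Main} (1). Then
$$
\Bignorm{\sum_i\varphi_i\otimes x_i}_E\,\approx\,
\Bignorm{\sum_i\varepsilon_i\otimes x_i}_E\,\approx\,\norm{x}_{\inf,E},
\qquad x\in E(M)^n,
$$
with constants depending only on $E$. This applies in particular to $E=L^p$ for
$1\leq p\leq2$, and to any $2$-concave $E$.
\end{corollary}

\begin{proof}
The second equivalence is \cite[Cor. 4.1]{LMS}. For the fact that $2$-concave
spaces are interpolation spaces between $L^1$ and $L^2$, see the proof of
\cite[Cor. 4.2]{LMS}. For $t>0$, set
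$$
k(t,x)=\inf\bigl\{\norm{x'}_{\inf}+t\norm{x''}_2\,:\,x=x'+x''\bigr\}.
$$
Let $(\varphi_i)_i$ be any Khintchine system, with constant $K$. Put
$X=\sum_i\varphi_i\otimes x_i$, and let $\mathcal K(t,X)$ be its $K$-functional
for the couple $(L^1,L^2)$ over $L^\infty(\Omega)\overline\otimes M$. By
(\ref{1Easy}) and orthonormality, $\mathcal K(t,X)\leq k(t,x)$. Conversely, by
duality,
$$
k(t,x)=\sup\Bigl\{\Bigl\vert\sum_i\tau(x_iy_i)\Bigr\vert\,:\,
\norm{y}_{\max}\leq1,\ \norm{y}_2\leq t\Bigr\}.
$$
If $G$ is the lifting of such a tuple $y$ given by Lemma \ref{5Two}, then
$\sum_i\tau(x_iy_i)=\Edb\,\tau(XG)$. Hence $k(t,x)\leq4K\,\mathcal K(t,X)$.

This applies both to our system and, by \cite{LPP}, to the Rademacher
functions. The two sums in the statement therefore have equivalent
$K$-functionals. These are also the $K$-functionals of their singular value
functions (see \cite[Sect. 2]{PX}). By Sparr's theorem \cite{Sp}, an inequality
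$\mathcal K(\cdot,f)\leq\mathcal K(\cdot,g)$ for the couple $(L^1,L^2)$ implies
that $\norm{f}_E\leq C_E\norm{g}_E$. The first equivalence follows.
\end{proof}

We end with an algebraic consequence. Matrices $x_1,\ldots,x_n\in M_d$ are said
to have {\it full noncommutative rank} if $\dim(\sum_ix_iV)\geq\dim V$ for
every subspace $V\subset\mathbb C^d$. A non zero pencil $\sum_iz_ix_i$, even of
this kind, can vanish at any $n-1$ prescribed points $z\in\Rdb^n$. The next
result shows that slightly more points detect a fixed proportion of the rank,
whatever the size of the matrices.

\begin{corollary}\label{5Rank}
For $n\geq16$, there exist $N\leq n\exp(C(\log\log n)^3)$ points
$z^1,\ldots,z^N$ of $\Rdb^n$ such that, for every $d\geq1$ and all
$x_1,\ldots,x_n\in M_d$ of full noncommutative rank,
$$
\frac1N\sum_{v=1}^N{\rm rank}\Bigl(\sum_iz_i^v\,x_i\Bigr)\geq\frac dC.
$$
\end{corollary}

\begin{proof}
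Take $z_i^v=\varphi_i(v)$, with $(\varphi_i)_i$ as in Theorem \ref{1Main} (1),
and let $K$ be its constant. By Gurvits's scaling theorem \cite{Gu}, after
multiplying all the $x_i$ on the left and on the right by fixed invertible
matrices, we may assume that $\sum_ix_ix_i^*=1$ and $\sum_ix_i^*x_i\leq2$. This
does not change the ranks. Equip $M_d$ with its normalized trace. Pairing $x$
with $(x_i^*)_i$ gives $\norm{x}_{\inf}\geq2^{-1/2}$. On the other hand
$X=\sum_i\varphi_ix_i$ satisfies $\Edb\norm{X}_2^2=1$. By (\ref{1K}) and the
Cauchy-Schwarz inequality,
$$
\frac1{\sqrt2\,K}\leq\Edb\norm{X}_1
\leq\Bigl(\frac{\Edb\,{\rm rank}(X)}d\Bigr)^{\frac12},
$$
which is the result.
\end{proof}

\end{document}
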